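\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\setlist{leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{openproblem}[theorem]{Open Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
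\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Length of Mal'cev's Construction]{The Length of Mal'cev's Construction of Free Group Topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group generated by a topological space $X$ has a finest group topology for which the map from $X$ is continuous.
In 1957 Mal'cev obtained it as the last member of a transfinite sequence of topologies, and the question of the possible lengths of that sequence dates from his paper.
We prove that every ordinal is the length for some Hausdorff abelian group and some generating subspace.

For the free group on $X$ the sequence starts with a Kan extension from finite discrete spaces, so that its length measures how far the monad of topological groups is from being strongly finitary.
Here our answer is partial.
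The lengths of free groups on Tychonoff spaces form a proper class.
They include $1$ and the successor of every strong limit cardinal of countable cofinality.
For $\sigma$-compact metrizable spaces exactly two lengths occur, $0$ and $\omega_1$, and the rationals have length $\omega_1$.
\end{abstract}

\maketitle

\section{Introduction}

Topological algebras given by a generating space and defining relations were introduced by Mal'cev~\cite{malcev}.
A group $G$ generated by a space $X$ is to be equipped with the \emph{free topology}, the finest group topology making the map $X \to G$ continuous.
There is an obvious candidate: the finest topology $\tau_0$ making all word maps $X^n \to G$ continuous.
But multiplication is in general only separately continuous for $\tau_0$.
Mal'cev therefore formed a decreasing sequence
\[
\tau_0 \supseteq \tau_1 \supseteq \dots \supseteq \tau_\omega \supseteq \tau_{\omega+1} \supseteq \dots
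\]
In the formulation of~\cite{pestov}, $\tau_{\alpha+1}$ is the quotient of $(G,\tau_\alpha)^2$ under the map $(g,h) \mapsto g^{-1}h$, and intersections are taken at limit ordinals.
The sequence reaches the free topology at some ordinal $\lambda(G,X)$, its \emph{length}.
If $G$ is the free group on $X$, we write $\lambda(X)$.

Which ordinals are lengths?
This question goes back to Mal'cev.
Pestov's survey~\cite{pestov} states it for free groups on Tychonoff spaces, and records it as a long-standing open problem.
We answer it completely in the setting where relations are allowed:
\emph{for every ordinal $\alpha$ there is a Hausdorff abelian topological group $G$ and a generating subspace $X$ such that $G$ carries the free topology and $\lambda(G,X) = \alpha$} (Theorem~\ref{T:main}).

For free groups we do not obtain the full list of values, but we prove the following.
\begin{enumerate}[label=(\alph*)]
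\item The lengths are unbounded: for every infinite cardinal $\theta$ some Tychonoff space $X$ of cardinality and weight $\theta$ has $\lambda(X) \geq \theta^+$. Equality holds if $\theta$ is a strong limit cardinal of countable cofinality (Theorem~\ref{T:free}).
\item A $\sigma$-compact metrizable space has length $0$ if it is locally compact, and $\omega_1$ otherwise (Theorem~\ref{T:metric}).
\item The length $1$ occurs (Theorem~\ref{T:one}).
\end{enumerate}

Our description of $\tau_0$ in Remark~\ref{R:kan} follows the paper of Ad\'amek, Dost\'al and Velebil~\cite{adv} on quantitative and continuous algebras.
Their idea is to compute free algebras as Kan extensions from finite discrete objects, and to justify this by showing that finite products commute with the colimits involved.
The topology $\tau_0$ of a free group is such a Kan extension, and a similar question of commutation arises at each stage of Mal'cev's sequence.
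Quotients of groups commute with finite products at all stages (Proposition~\ref{P:quotient}).
Hence lower estimates can be proved in a free group, and then carried to a group with suitably independent relations.
A second commutation property (Lemma~\ref{L:slices}) lets us stop the sequence at a prescribed ordinal while keeping $X$ a subspace of $G$.

\medskip
\textbf{Related Work}
The earlier results known to us decide whether $\lambda(X)$ is zero, and do not compute a nonzero value.
The length is zero for $k_\omega$-spaces (\cite{malcev,mmo}, see Theorem~\ref{T:komega}).
Fay, Ordman and Thomas~\cite{fot} proved that it is not zero for $\QQ$.
The closely related direct limit property of free topological groups was characterized by Tkachenko~\cite{tkachenko} for pseudocompact spaces, and by Pestov and Yamada~\cite{py} for metrizable ones.
The topology $\tau_0$ and the transfinite sequence also appear in the work of Brazas~\cite{brazas1,brazas2} on fundamental groups.

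Strongly finitary monads are due to Kelly and Lack~\cite{kl}.
The correspondence for metric spaces announced in~\cite{adv} was later corrected by Ad\'amek~\cite{adamek}; our proofs do not depend on it.
Two further ideas are borrowed.
The families in Lemma~\ref{L:compact} are variants of the Schreier families of Alspach and Argyros~\cite{aa}.
The proof of Theorem~\ref{T:upper} is modelled on the proof of Lopez-Escobar~\cite{le} and Morley that well-order is not definable in infinitary logic, and on its known extension to strong limit cardinals of countable cofinality.

\section{Kan Extensions and Finite Products}

We recall Mal'cev's sequence and collect the commutation properties used later.
The material of this section is elementary or known.

\begin{notation}
A \emph{group generated by a space} $X$ is a group $G$ together with a map $j : X \to G$ whose image generates $G$.
The unit is denoted by $e$, or by $0$ in additive notation.
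Every group word $w$ in $n$ variables yields a \emph{word map} $w_X : X^n \to G$.
We denote by $FX$ the free group on the points of $X$.
For a map $\varphi$ from $X$ to a group, $\varphi^\sharp$ is the homomorphism on $FX$ extending it.
\end{notation}

\begin{definition}[\cite{malcev,pestov}]
\label{D:tau}
Let $G$ be generated by $X$.
A set $U \subseteq G$ lies in $\tau_0$ iff its preimage under every word map is open.
For $\alpha > 0$ it lies in $\tau_\alpha$ iff the set $\{ (g,h) \mid g^{-1}h \in U \}$ is open in $(G,\tau_\beta)^2$ for every $\beta < \alpha$.
\end{definition}

Each $\tau_\alpha$ is a topology.
By putting $g = e$ we see that $\tau_\alpha \subseteq \tau_\beta$ for $\beta < \alpha$.
Thus $\tau_{\beta+1}$ is the quotient topology mentioned in the Introduction, and $\tau_\alpha = \bigcap_{\beta<\alpha} \tau_\beta$ for limit ordinals $\alpha$.

\begin{lemma}
\label{L:basic}
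Let $G$ be generated by $X$.
\begin{enumerate}
\item Translations and inversion are homeomorphisms of $(G,\tau_\alpha)$, and multiplication $(G,\tau_\beta)^2 \to (G,\tau_\alpha)$ is continuous for $\beta < \alpha$.
\item If $e \in U \in \tau_{\beta+n}$ with $n \in \Nat$, then there is $V \in \tau_\beta$ containing $e$ such that all products of $2^n$ elements of $V$ lie in $U$.
\item Every group topology making $j$ continuous is contained in each $\tau_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) by induction on $\alpha$.
The inverse of a word is a word, and a translate of a word map is obtained from another word map by fixing some variables.
This settles $\alpha = 0$.
Let $\alpha > 0$.
By the induction hypothesis we can replace $g^{-1}h$ in Definition~\ref{D:tau} by $m(g,h) = gh$.
The sets $m^{-1}[aUb]$ and $m^{-1}[U^{-1}]$ are the images of $m^{-1}[U]$ under $(g,h) \mapsto (ag,hb)$ and $(g,h) \mapsto (h^{-1},g^{-1})$.
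These maps are homeomorphisms of $(G,\tau_\beta)^2$ for all $\beta < \alpha$, and (1) follows.
Item (2) is obtained by applying (1) $n$ times, and (3) is immediate by induction on $\alpha$.
\end{proof}

\begin{definition}
The \emph{length} $\lambda(G,X)$ is the least ordinal $\alpha$ with $\tau_\alpha = \tau_{\alpha+1}$.
We put $\lambda(X) = \lambda(FX,X)$.
\end{definition}

The equality $\tau_\alpha = \tau_{\alpha+1}$ says that $\tau_\alpha$ is a group topology.
By Lemma~\ref{L:basic}~(3) it is then the free topology, and so are all the later members of the sequence.

\begin{remark}
\label{R:kan}
Let $K : \Set_{\mathrm{fin}} \to \Top$ be the embedding of finite discrete spaces, and let $T$ be the monad of free topological groups.
The left Kan extension of $TK$ along $K$ has the values
\[
(\mathrm{Lan}_K TK)X = \int^{n} Fn \times X^n ,
\]
where $Fn$ is the discrete free group on $n$ generators.
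This is a quotient space of $\coprod_n Fn \times X^n$.
Its underlying set is $FX$, because the free-group monad on $\Set$ is finitary.
So it is the space $(FX,\tau_0)$.
Strong finitarity of $T$ would therefore mean that $\lambda(X) = 0$ for all $X$.
\end{remark}

A \emph{$k_\omega$-space} is a Hausdorff space which is the colimit of an increasing sequence of compact subspaces $X_n$.
Such colimits commute with finite products, and this is the reason for the following classical result.

\begin{theorem}[See~\cite{mmo}]
\label{T:komega}
Every $k_\omega$-space $X$ fulfils $\lambda(X) = 0$.
In particular, this holds for locally compact, $\sigma$-compact Hausdorff spaces.
\end{theorem}

Indeed, it is proved in~\cite{mmo} that the free topological group on $X$ is Hausdorff, and that it is the colimit of the compact sets $C_n$ of words of length at most $n$ over $X_n$.
A $\tau_0$-closed set meets $C_n$ in a finite union of continuous images of compact spaces.
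Hence it is closed in the free topology.

The next two commutation properties need no compactness.

\begin{proposition}
\label{P:quotient}
Let $G$ be generated by $j : X \to G$, and let $p : G \to H$ be a surjective homomorphism.
Consider $H$ as generated by $p \circ j$.
Then $p : (G,\tau_\alpha) \to (H,\tau_\alpha)$ is continuous and open for every $\alpha$.
Consequently, all its finite powers are quotient maps.
\end{proposition}

\begin{proof}
It is enough to show that $p$ is a quotient map.
It is then open, since $p^{-1}[p[V]]$ is a union of translates of $V$.
For $\alpha = 0$ the statement holds by definition.
Let $\alpha > 0$ and $U \subseteq H$.
By the induction hypothesis, $p \times p$ is a quotient map at each stage $\beta < \alpha$.
So $\{ (h,h') \mid h^{-1}h' \in U \}$ is open in $(H,\tau_\beta)^2$ iff $\{ (g,g') \mid g^{-1}g' \in p^{-1}[U] \}$ is open in $(G,\tau_\beta)^2$.
Thus $U \in \tau_\alpha$ iff $p^{-1}[U] \in \tau_\alpha$.
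\end{proof}

\begin{lemma}
\label{L:slices}
Let $Y$ be a space with fewer than $\kappa$ points, and $Z$ a space in which intersections of fewer than $\kappa$ open sets are open.
Then a set $U \subseteq Y \times Z$ is open whenever all of its horizontal and vertical sections are.
\end{lemma}

\begin{proof}
For $(y,z) \in U$ put $V = \{ y' \mid (y',z) \in U \}$ and $W = \bigcap_{y' \in V} \{ z' \mid (y',z') \in U \}$.
Both sets are open, and $(y,z) \in V \times W \subseteq U$.
\end{proof}

\section{Large Families of Finite Sets}

In this section we construct subsets of free groups that stay open up to a given stage.

\begin{assumption}
Throughout the section, $D$ is an infinite set and $\cF$ is a proper filter on $D$ containing all cofinite sets.
A \emph{family} is a set $\cS$ of finite subsets of $D$ which contains $\emptyset$ and is closed under subsets.
For $A \subseteq D$ we put
\[
2\cS = \{ s \cup t \mid s,t \in \cS \} \qquad \text{and} \qquad \cS|A = \{ s \in \cS \mid s \subseteq A \}.
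\]
\end{assumption}

\begin{definition}
Let $\cS$ be a family.
\begin{enumerate}
\item It is \emph{$0$-large} if for every $k \in \Nat$ there is $A \in \cF$ such that all subsets of $A$ with at most $k$ elements lie in $\cS$.
\item For $\alpha > 0$ it is \emph{$\alpha$-large} if for every $\beta < \alpha$ there is a $\beta$-large family $\cT$ with $2\cT \subseteq \cS$.
\item It is \emph{compact} if no infinite set has all of its finite subsets in $\cS$.
\end{enumerate}
\end{definition}

A family containing an $\alpha$-large one is $\alpha$-large.
Hence an $\alpha$-large family is $\beta$-large for all $\beta \leq \alpha$.
Moreover, if $\cS$ is $\alpha$-large and $A \in \cF$, then $\cS|A$ is $\alpha$-large.
This follows by induction from $2(\cT|A) = (2\cT)|A$.

\begin{lemma}
\label{L:compact}
Let $\theta$ be an infinite cardinal.
Suppose that $\cF$ contains a collection of sets indexed by $\theta$ such that each $d \in D$ lies in only finitely many of them.
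Then for every $\alpha < \theta^+$ there is a compact $\alpha$-large family.
\end{lemma}

\begin{proof}
Fix an ordinal $\delta$ of cardinality $\theta$, and reindex the collection as $A_\beta$ ($\beta < \delta$).
Let $\nu(d)$ be the number of indices $\beta$ with $d \in A_\beta$.
Put
\[
\cS_0 = \{ s \mid |s| \leq \nu(d) \text{ for all } d \in s \}, \qquad
\cS_\alpha = \bigcup_{\beta<\alpha} 2(\cS_\beta|A_\beta) \quad (0 < \alpha \leq \delta).
\]
The family $\cS_0$ is compact, and the sets $A_0 \cap \dots \cap A_k$ show that it is $0$-large.
By induction, $\cS_\alpha$ is $\alpha$-large.

We prove by induction that it is compact.
Suppose that all finite subsets of an infinite set $E$ lie in $\cS_\alpha$, where $\alpha > 0$, and choose $d \in E$.
Every finite subset of $E$ containing $d$ lies in $2\cS_\beta$ for one of the finitely many $\beta < \alpha$ with $d \in A_\beta$.
Since the finite subsets of $E$ form a directed poset, a single $\beta$ works for all of them.
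By compactness of the space $\{0,1\}^E$, we can then split $E$ into two sets, each having all its finite subsets in $\cS_\beta$.
One of them is infinite, contrary to the induction hypothesis.
\end{proof}

\begin{example}
\label{E:filters}
We use the following two filters.
\begin{enumerate}
\item Let $D$ consist of the finite subsets of an infinite cardinal $\theta$, and let $\cF$ be generated by the sets $\{ d \mid \xi \in d \}$ for $\xi < \theta$.
Then compact $\alpha$-large families exist for all $\alpha < \theta^+$.
\item For the cofinite filter on $D = \Nat$ they exist for all $\alpha < \omega_1$.
\end{enumerate}
\end{example}

\begin{lemma}
\label{L:strict}
If a compact $\beta$-large family exists, then some $\beta$-large family is not $(\beta+1)$-large.
It can be chosen to contain all sets with at most two elements.
\end{lemma}

\begin{proof}
Suppose that all $\beta$-large families are $(\beta+1)$-large.
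Starting with a compact one, $\cT_0$, we get $\beta$-large families $\cT_n$ with $2\cT_{n+1} \subseteq \cT_n$.
Choose distinct elements $d_1,d_2,\dots$ with $\{ d_n \} \in \cT_n$.
Downward induction on $n$ yields $\{ d_n,\dots,d_m \} \in \cT_{n-1}$ for $1 \leq n \leq m$.
For $n = 1$ this contradicts the compactness of $\cT_0$.

Now let $\cS$ be $\beta$-large but not $(\beta+1)$-large, and let $\cS'$ arise by adding all sets with at most two elements.
We have $\cS'|A \subseteq \cS$ for some $A \in \cF$.
So $\cS'$ is not $(\beta+1)$-large either.
\end{proof}

\begin{notation}
A \emph{block system} is a set $I$, whose elements are called \emph{blocks}, together with finite sets $s_i \subseteq D$ for $i \in I$.
Its set of \emph{letters} is $L = \{ (i,d) \mid i \in I,\ d \in s_i \}$.
We work with the direct sums
\[
\ZZ^{(L)} \subseteq \RR^{(L)} = \bigoplus_{i \in I} \RR^{s_i}.
\]
The basis vectors are denoted by $b_{i,d}$, and the components of a vector $v$ by $v_i \in \RR^{s_i}$.
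We put $z_i = \sum_{d \in s_i} b_{i,d}$.
\end{notation}

\begin{definition}
\label{D:tame}
A map $\varphi$ from a space $X$ to $\RR^{(L)}$ is \emph{tame} if
\begin{enumerate}[label=(\alph*)]
\item each component $\varphi_i : X \to \RR^{s_i}$ is continuous, and
\item for all $x \in X$ and $A \in \cF$ there are a neighbourhood $O$ of $x$ and a finite set $J \subseteq I$ with the following property: for $y \in O$, the vector $\varphi(y)$ is nonzero in at most one letter $(i,d)$ with $i \notin J$, and that letter fulfils $d \in A$.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{P:open}
If $\varphi$ is tame and $\cS$ is $\alpha$-large, then the set
\[
W(\varphi,\cS) = \bigl\{ g \in FX \bigm| \{ d \in s_i \mid |\varphi^\sharp(g)_{i,d}| \geq 1 \} \in \cS \text{ for all } i \in I \bigr\}
\]
contains $e$ and lies in $\tau_\alpha$.
\end{proposition}

\begin{proof}
For a family $\cS$ and $\eps > 0$ put
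\[
B_i(\cS,\eps) = \bigl\{ u \in \RR^{s_i} \bigm| \{ d \mid |u_d| \geq \eps \} \in \cS \bigr\}.
\]
This set contains $0$, and it is open because $\cS$ is closed under subsets.
An \emph{$\alpha$-box} is a set $B = \{ v \in \RR^{(L)} \mid v_i \in O_i \text{ for all } i \}$ where each $O_i \subseteq \RR^{s_i}$ is open and, for some $\alpha$-large $\cS$ and some $\eps > 0$, we have $O_i = B_i(\cS,\eps)$ for all $i$ outside a finite set $J_0$.
We prove by induction that $\varphi^\sharp$-preimages of $\alpha$-boxes lie in $\tau_\alpha$.
This includes our statement.

\begin{enumerate}
\item Let $\alpha = 0$, and let $w$ be a word in $n$ variables.
There are integers $c_k$ with
\[
\varphi^\sharp(w(y_1,\dots,y_n)) = \sum_k c_k \varphi(y_k).
\]
Suppose that the value at $(x_1,\dots,x_n)$ lies in $B$.
Choose $A \in \cF$ whose subsets with at most $n$ elements lie in $\cS$.
Apply Definition~\ref{D:tame}~(b) to each $x_k$, and let $J$ be the union of $J_0$ and the $n$ resulting finite sets.
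On the product of the $n$ resulting neighbourhoods, every component $i \notin J$ of the above sum is supported by at most $n$ elements of $A$.
So it lies in $O_i$.
The finitely many components $i \in J$ are continuous, hence they lie in $O_i$ on a smaller neighbourhood.

\item Let $\beta < \alpha$, and choose a $\beta$-large family $\cT$ with $2\cT \subseteq \cS$.
Then
\[
B_i(\cT,\eps/2) - B_i(\cT,\eps/2) \subseteq B_i(\cS,\eps).
\]
Given $g,h \in FX$ with $\varphi^\sharp(g^{-1}h) \in B$, put $u = \varphi^\sharp(g)$ and $v = \varphi^\sharp(h)$.
Choose a finite set $J \supseteq J_0$ outside of which $u_i = v_i = 0$.
For $i \in J$ choose open sets $O_i' \ni u_i$ and $O_i'' \ni v_i$ with $O_i'' - O_i' \subseteq O_i$.
For $i \notin J$ put $O_i' = O_i'' = B_i(\cT,\eps/2)$.
We obtain $\beta$-boxes $B' \ni u$ and $B'' \ni v$ with $B'' - B' \subseteq B$.
Their preimages are the $\tau_\beta$-neighbourhoods of $g$ and $h$ required by Definition~\ref{D:tau}. \qedhere
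\end{enumerate}
\end{proof}

\section{Groups of Prescribed Length}

We now realize a given ordinal $\alpha$ as a length.
Each element that is meant to be close to $0$ is declared to be a sum $z_i$ of new letters, in many different ways.
The sets $s_i$ are chosen so that at stage $\alpha$ one of these sums is small, whereas at the earlier stages this need not happen.

\begin{assumption}
Fix an ordinal $\alpha > 0$ and an infinite cardinal $\theta \geq |\alpha|$, and put $\kappa = \theta^+$.
Let $D$ and $\cF$ be as in Example~\ref{E:filters}~(1).
Put $R = \{ \beta \}$ if $\alpha = \beta + 1$, and $R = \{ \beta \mid \beta < \alpha \}$ if $\alpha$ is a limit ordinal.
For each $\beta \in R$ choose, by Lemma~\ref{L:strict}, a $\beta$-large family $\cS_\beta$ that is not $(\beta+1)$-large and contains all sets with at most two elements.
\end{assumption}

\begin{construction}
\label{C:P}
We define a block system in which every block $i$ has a \emph{rank} in $R$, a \emph{level} $\ell(i) < \kappa$ and a \emph{generation} in $\Nat$.
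Letters inherit these data from their blocks.
Below, $\beta$ ranges over $R$, $\gamma$ over $\kappa$, and $s$ over the finite subsets of $D$ with $s \notin \cS_\beta$.
\begin{enumerate}
\item Generation $0$ has one block for each triple $(\beta,\gamma,s)$.
\item Generation $n+1$ has one new block for each quadruple $(\beta,\gamma,s,h)$, where $h$ is an integer combination of basis vectors of rank $\beta$, level at least $\gamma$ and generation at most $n$.
\end{enumerate}
In both cases the block $i$ has rank $\beta$ and level $\gamma$, and $s_i = s$.
Observe that $|s_i| \geq 3$.
In the second case we put
\[
r_i = z_i - h.
\]
Let $N$ be the subgroup generated by all $r_i$, and let $P = \ZZ^{(L)}/N$.
The class of $v$ is denoted by $[v]$.
For $\gamma < \kappa$ let $P_\gamma$ be the subgroup generated by all $[b_{i,d}]$ with $\ell(i) \geq \gamma$.
We equip $P$ with the group topology in which the subgroups $P_\gamma$ form a neighbourhood base of $0$.
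\end{construction}

\begin{lemma}
\label{L:P}
The following statements hold for Construction~\ref{C:P}.
\begin{enumerate}
\item Let $\gamma \leq \kappa$, and let $v \in N$ be nonzero in some letter of level less than $\gamma$.
Then $v_i$ is a nonzero multiple of $z_i$ for some block $i$ of positive generation with $\ell(i) < \gamma$.
\item If $a \neq a'$ are letters and $a$ has level less than $\gamma < \kappa$, then neither $[b_a]$ nor $[b_a - b_{a'}]$ lies in $P_\gamma$.
\item The group $P$ is Hausdorff.
\end{enumerate}
\end{lemma}

\begin{proof}
\leavevmode
\begin{enumerate}
\item Write $v = \sum n_k r_k$.
Since $r_k$ only involves letters of level at least $\ell(k)$, there is a block $i$ with $n_i \neq 0$ and $\ell(i) < \gamma$.
Choose one of the largest generation.
If a letter of $i$ occurs in $r_k$ for $k \neq i$, then $k$ has a larger generation and $\ell(k) \leq \ell(i)$.
So $n_k = 0$.
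Thus $v_i = n_i z_i$.

\item Otherwise some $v \in N$ agrees with $b_a$, or with $b_a - b_{a'}$, in all letters of level less than $\gamma$.
So $v$ is nonzero in just one or two such letters.
This contradicts (1), since $|s_i| \geq 3$.

\item Mark one letter in each block of positive generation.
The relation $[r_i] = 0$ expresses the marked letter of $i$ by the other letters of $i$ and by letters of earlier generations and level at least $\ell(i)$.
By induction on generations, $P_\gamma$ is generated by the unmarked letters of level at least $\gamma$.
By (1) with $\gamma = \kappa$, every nonzero element of $N$ involves a marked letter.
So the unmarked letters form a basis of $P$, and $\bigcap_{\gamma<\kappa} P_\gamma = 0$. \qedhere
\end{enumerate}
\end{proof}

The topology of $P$ does not involve the filter $\cF$.
We add two factors so that the desired generating space becomes a subspace.

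\begin{construction}
\label{C:G}
Let $Q = \ZZ^{(D)}$, with the basis $b_d$ ($d \in D$).
Give it the Hausdorff group topology in which the subgroups $\ZZ^{(A)}$ for $A \in \cF$ form a neighbourhood base of $0$.
Let
\[
G = \ZZ \times Q \times P
\]
carry the product topology, with $\ZZ$ discrete.
We identify $Q$ and $P$ with subgroups of $G$, and put $t = (1,0,0)$ and $x_{i,d} = (0,b_d,[b_{i,d}])$.
The subspace
\[
X = \{ 0 \} \cup \{ x_{i,d} \mid (i,d) \in L \} \cup (t + Q)
\]
generates $G$, because $q = (t+q) - t$ for $q \in Q$, and
\begin{equation}
\label{Eq:letter}
[b_{i,d}] = x_{i,d} - (t + b_d) + t.
\end{equation}
The set $t + Q$ is closed and open in $X$.
By Lemma~\ref{L:P}~(2), the points $x_{i,d}$ are pairwise distinct and isolated in $X$, and the sets
\[
O(A,\gamma) = \{ 0 \} \cup \{ x_{i,d} \mid d \in A,\ \ell(i) \geq \gamma \} \qquad (A \in \cF,\ \gamma < \kappa)
\]
form a neighbourhood base of $0$ in $X$.
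\end{construction}

\begin{lemma}
\label{L:uniform}
Let $\xi \leq \alpha$, and let $U \subseteq G$ be a $\tau_\xi$-open set containing $0$.
Then there are a $\xi$-large family $\cT$ and an ordinal $\gamma < \kappa$ such that
\[
\sum_{d \in s} [b_{i,d}] \in U \quad \text{whenever } \ell(i) \geq \gamma,\ s \subseteq s_i \text{ and } s \in \cT.
\]
\end{lemma}

\begin{proof}
We use induction on $\xi$.
\begin{enumerate}
\item Let $\xi = 0$.
For $k \in \Nat$ the word $\sum_{m=1}^k (x_m - y_m + y_m')$ has the value $0$ at $x_m = 0$, $y_m = y_m' = t$.
So there are $A_k \in \cF$ and $\gamma_k < \kappa$ such that its value lies in $U$ for all $x_m \in O(A_k,\gamma_k)$ and $y_m,y_m' \in t + \ZZ^{(A_k)}$.
Let $\cT$ consist of all $s$ such that $s \subseteq A_k$ and $|s| \leq k$ for some $k$, and put $\gamma = \sup_k \gamma_k$.
The statement follows from~\eqref{Eq:letter}.

\item Let $\xi > 0$.
For each $\eta < \xi$ choose $V_\eta \in \tau_\eta$ containing $0$ with $V_\eta + V_\eta \subseteq U$.
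The induction hypothesis yields $\cT_\eta$ and $\gamma_\eta$ for $V_\eta$.
Put $\cT = \bigcup_{\eta<\xi} 2\cT_\eta$ and $\gamma = \sup_{\eta<\xi} \gamma_\eta$.
We have $\gamma < \kappa$, as $\kappa$ is regular and $|\xi| < \kappa$.
Each $s \in \cT$ is a disjoint union of two members of some $\cT_\eta$, so the corresponding sum lies in $V_\eta + V_\eta$. \qedhere
\end{enumerate}
\end{proof}

\begin{proposition}
\label{P:stops}
The topology $\tau_\alpha$ on $G$ is the product topology.
\end{proposition}

\begin{proof}
For $\beta \in R$ let $P_{\beta,\gamma}$ be the subgroup of $P$ generated by the letters of rank $\beta$ and level at least $\gamma$.
\begin{enumerate}
\item Let $\beta \in R$ and $0 \in V \in \tau_{\beta+1}$.
We find $\gamma$ such that $P_{\beta',\gamma} \subseteq V$ for all $\beta' \leq \beta$ in $R$.
Take $\cT$ and $\gamma$ from Lemma~\ref{L:uniform}.
Since $\cT$ is $(\beta'+1)$-large and $\cS_{\beta'}$ is not, there exists $s \in \cT \setminus \cS_{\beta'}$.
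Every element of $P_{\beta',\gamma}$ has the form $[h]$, where $(\beta',\gamma,s,h)$ yields a block $i$ of some positive generation.
Thus $[h] = [z_i] \in V$.

\item Every $U \in \tau_\alpha$ containing $0$ contains some $P_\gamma$.
If $\alpha$ is a successor, this is (1).
Let $\alpha$ be a limit ordinal.
For $\beta < \alpha$ and $n \in \Nat$ we have $U \in \tau_{\beta+1+n}$.
By Lemma~\ref{L:basic}~(2) and by (1), there is $\gamma(\beta,n) < \kappa$ such that $U$ contains all sums of $2^n$ elements of $\bigcup_{\beta' \leq \beta} P_{\beta',\gamma(\beta,n)}$.
The supremum $\gamma$ of all $\gamma(\beta,n)$ is less than $\kappa$.
Each element of $P_\gamma$ is a finite sum of elements of the groups $P_{\beta',\gamma}$, so it lies in $U$.

\item Let $U \in \tau_\alpha$.
By (2) and Lemma~\ref{L:basic}~(1), $U$ meets every coset of $P$ in a relatively open set of the product topology.
The same holds for the cosets of $Q$, since $q \mapsto (t+q) - t$ is a continuous map from $Q$ to $(G,\tau_0)$.
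Now $\ZZ \times Q$ has $\theta < \kappa$ points, and intersections of fewer than $\kappa$ open sets of $P$ are open.
By Lemma~\ref{L:slices}, $U$ is open in the product topology.
The reverse inclusion is Lemma~\ref{L:basic}~(3). \qedhere
\end{enumerate}
\end{proof}

\begin{proposition}
\label{P:runs}
For $\beta < \alpha$ the topology $\tau_\beta$ on $G$ is not the product topology.
\end{proposition}

\begin{proof}
The topologies decrease, so we can assume $\beta \in R$.
We find a $\tau_\beta$-neighbourhood of $0$ containing none of the groups $P_\gamma$.
\begin{enumerate}
\item Let $L_\beta$ be the set of letters of rank $\beta$.
Define $\psi : X \to \ZZ^{(L)}$ by $\psi(x_{i,d}) = b_{i,d}$, with the value $0$ at all other points.
Let $\varphi : X \to \RR^{(L_\beta)}$ be $\psi$ followed by the projection to rank $\beta$.
This map is tame.
Indeed, each $\varphi_i$ vanishes outside a finite set of isolated points of the Hausdorff space $X$, so it is continuous.
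Condition~(b) of Definition~\ref{D:tame} holds at $0$ with $O = O(A,0)$ and $J = \emptyset$, and $\varphi$ is locally constant at all other points.

Let $p : FX \to G$ be the canonical homomorphism.
By Propositions~\ref{P:open} and~\ref{P:quotient}, the set
\[
U = p[W(\varphi,\cS_\beta)]
\]
is $\tau_\beta$-open and contains $0$.

\item Given $\gamma < \kappa$, choose a block $k$ of generation $0$, rank $\beta$ and level $\gamma$.
(It exists because the family of all finite sets is $(\beta+1)$-large, and thus differs from $\cS_\beta$.)
Then $[z_k] \in P_\gamma$, and we prove $[z_k] \notin U$.

Let $p(g) = [z_k]$.
The $P$-component of $p(g)$ is $[\psi^\sharp(g)]$, hence $\psi^\sharp(g) - z_k \in N$.
Every $r_i$ involves letters of one rank only, so $N$ is closed under the projection to rank $\beta$.
Therefore
\[
\varphi^\sharp(g) = z_k + v \quad \text{for some } v \in N \cap \ZZ^{(L_\beta)}.
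\]
If $v = 0$, put $i = k$.
Otherwise let $i$ be the block given by Lemma~\ref{L:P}~(1) for the bound $\kappa$; it has rank $\beta$, and $i \neq k$ since its generation is positive.
In both cases all coordinates of $\varphi^\sharp(g)$ in the block $i$ are nonzero integers.
As $s_i \notin \cS_\beta$, we conclude $g \notin W(\varphi,\cS_\beta)$. \qedhere
\end{enumerate}
\end{proof}

\begin{theorem}
\label{T:main}
For every ordinal $\alpha$ there is a Hausdorff abelian topological group $G$ with a generating subspace $X$ such that $G$ carries the free topology and $\lambda(G,X) = \alpha$.
\end{theorem}

\begin{proof}
For $\alpha = 0$ take the trivial group.
For $\alpha > 0$ take Construction~\ref{C:G}.
By Proposition~\ref{P:stops}, $\tau_\alpha$ is the given group topology of $G$, so it is the free topology.
By Proposition~\ref{P:runs} it is not reached earlier.
\end{proof}

\section{Free Topological Groups}

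In a free group there are no relations with which to stop the sequence.
We combine a lower estimate obtained from Proposition~\ref{P:open} with an upper estimate in terms of the size of $X$.

\begin{proposition}
\label{P:lower}
Let $D$ and $\cF$ admit a compact $\alpha$-large family.
Consider the block system whose blocks are all the finite sets $i \subseteq D$, with $s_i = i$.
Suppose that a space $X$ has a tame map $\varphi$ and points $x_0$ and $x_{i,d}$, for $(i,d) \in L$, such that
\begin{enumerate}[label=(\alph*)]
\item $\varphi(x_0) = 0$ and $\varphi(x_{i,d}) = b_{i,d}$, and
\item every neighbourhood of $x_0$ contains $\{ x_{i,d} \mid d \in A \}$ for some $A \in \cF$.
\end{enumerate}
Then $\lambda(X) > \alpha$.
\end{proposition}

\begin{proof}
Let $\cS$ be compact and $\alpha$-large, and put $V_0 = W(\varphi,\cS) \in \tau_\alpha$.
Suppose that $\tau_\alpha$ is a group topology.
Then there are $\tau_\alpha$-neighbourhoods $V_n$ of $e$ with $V_{n+1}V_{n+1} \subseteq V_n$.
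By (b) there are sets $A_n \in \cF$ with $x_0^{-1}x_{i,d} \in V_n$ whenever $d \in A_n$.
Choose distinct elements $d_n \in A_n$ for $n \geq 1$.
By compactness, some set $i = \{ d_1,\dots,d_m \}$ does not lie in $\cS$.
The element
\[
g = (x_0^{-1}x_{i,d_1}) \cdots (x_0^{-1}x_{i,d_m})
\]
lies in $V_1 \cdots V_m \subseteq V_0$.
But $\varphi^\sharp(g) = z_i$, so $g \notin W(\varphi,\cS)$, a contradiction.
\end{proof}

Recall that an infinite cardinal $\theta$ is a \emph{strong limit} if $2^\mu < \theta$ for all $\mu < \theta$.
This includes $\theta = \aleph_0$.

\begin{theorem}
\label{T:upper}
Let $\theta$ be a strong limit cardinal of countable cofinality.
Suppose that $X$ has weight at most $\theta$ and is a union of at most $\theta$ compact sets.
Then $\lambda(G,X) \leq \theta^+$ for every group $G$ generated by $X$.
\end{theorem}

\begin{proof}
Choose a base $\cB$ of $X$ and a cover $\cK$ of $X$ by compact sets, both of cardinality at most $\theta$.
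The images of finite products of members of $\cK$ under word maps form a cover $\cC$ of $G$ by at most $\theta$ sets, which are compact in every $\tau_\alpha$.
Write $\cB$, $\cK$ and $\cC$ as increasing unions of subsets $\cB_m$, $\cK_m$ and $\cC_m$ ($m \in \Nat$) of cardinality less than $\theta$.
Call $O \subseteq X$ \emph{$V$-small} if $j(x)^{-1}j(y) \in V$ for all $x,y \in O$.

Let $e \in U \in \tau_{\theta^+}$.
By Lemma~\ref{L:basic} it is enough to prove that $U$ is a neighbourhood of $e$ in some group topology making $j$ continuous.

\begin{enumerate}
\item An \emph{$(\alpha,m)$-tree} is a collection of $\tau_\alpha$-open sets $V_\sigma \ni e$, indexed by the sequences $\sigma$ of at most $m$ members of $\cC$, such that $V_\emptyset = U$ and
\begin{equation}
\label{Eq:tree}
g V_{\sigma C}^{-1} V_{\sigma C} \, g^{-1} \subseteq V_\sigma \quad \text{for all } g \in C.
\end{equation}
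Here $\sigma C$ is the sequence $\sigma$ followed by $C \in \cC$.
An $(\alpha,m)$-tree is also a $(\beta,m)$-tree for $\beta \leq \alpha$.

Every $(\alpha+2,m)$-tree extends to an $(\alpha,m+1)$-tree.
Indeed, the map $(g,u,v) \mapsto (gu^{-1})(vg^{-1})$ is continuous from $(G,\tau_\alpha)^3$ to $(G,\tau_{\alpha+2})$, and it takes the compact set $C \times \{e\} \times \{e\}$ to $e$.
So the tube lemma provides $V_{\sigma C}$.

\item The \emph{trace} of an $(\alpha,m)$-tree records the following data for every sequence $\sigma$ of at most $m$ members of $\cC_m$:
\begin{enumerate}[label=(\roman*)]
\item the set of all $V_\sigma$-small members of $\cB_m$, and
\item for every $K \in \cK_m$, the least $n$ such that the $V_\sigma$-small members of $\cB_n$ cover $K$.
\end{enumerate}
The number $n$ exists, since $K$ is compact and $V_\sigma \in \tau_0$.
For a given $m$ there are at most $\theta$ possible traces.
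Indeed, for $\theta = \aleph_0$ a trace is a finite list of natural numbers and subsets of a fixed finite set.
Otherwise the number of traces is at most $2^\mu$ for some $\mu < \theta$.

\item We choose traces $T_m$, each extending the preceding one, such that $T_m$ is the trace of an $(\alpha,m)$-tree for \emph{every} $\alpha < \theta^+$.
Let $T_0$ be the trace of the tree $V_\emptyset = U$.
Given $T_m$, take for each $\alpha < \theta^+$ an $(\alpha+2,m)$-tree with that trace, and extend it to an $(\alpha,m+1)$-tree.
Since $\theta^+$ is regular, one trace occurs for an unbounded set of ordinals $\alpha$.
This is $T_{m+1}$.

\item For each $m$ choose a $(0,m)$-tree $(V^m_\sigma)$ with the trace $T_m$, and put
\[
W_\sigma = \{ g \in G \mid g \in V^m_\sigma \text{ for all sufficiently large } m \}.
\]
These sets contain $e$ and fulfil~\eqref{Eq:tree}, and $W_\emptyset = U$.
As $\cC$ covers $G$, the filter they generate is the neighbourhood filter of $e$ in a group topology.

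It remains to find, for given $x \in X$ and $\sigma$, a $W_\sigma$-small neighbourhood of $x$.
Choose $m$ such that $\sigma$ is a sequence of at most $m$ members of $\cC_m$, and $x \in K$ for some $K \in \cK_m$.
Let $n$ be the number recorded in $T_m$ for $\sigma$ and $K$, and let $k \geq m,n$.
As $T_k$ records the same number, $x$ lies in a $V^k_\sigma$-small set $O \in \cB_n \subseteq \cB_k$.
The smallness of $O$ is recorded in $T_k$, and thus in all later traces.
So $O$ is $V^l_\sigma$-small for all $l \geq k$, and therefore it is $W_\sigma$-small. \qedhere
\end{enumerate}
\end{proof}

\begin{theorem}
\label{T:free}
For every infinite cardinal $\theta$ there is a Tychonoff space $X$ of cardinality and weight $\theta$, with just one non-isolated point, such that $\lambda(X) \geq \theta^+$.
If $\theta$ is a strong limit of countable cofinality, then $\lambda(X) = \theta^+$.
\end{theorem}

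\begin{proof}
Take $D$ and $\cF$ from Example~\ref{E:filters}~(1), and the block system of Proposition~\ref{P:lower}.
Let $X$ consist of distinct isolated points $x_{i,d}$ for $(i,d) \in L$, and of a point $x_0$ with the basic neighbourhoods $\{ x_0 \} \cup \{ x_{i,d} \mid d \in A \}$ for $A \in \cF$.
This is a Hausdorff space with a single non-isolated point, hence it is Tychonoff.
Its cardinality and weight are $\theta$.

Condition~(a) of Proposition~\ref{P:lower} defines a map $\varphi$.
Each $\varphi_i$ is continuous because $D \setminus s_i \in \cF$, and the second condition of tameness is evident.
Thus $\lambda(X) > \alpha$ for all $\alpha < \theta^+$.
The last statement follows from Theorem~\ref{T:upper}.
\end{proof}

\begin{corollary}
There is no ordinal $\alpha$ such that $\alpha$ steps of Mal'cev's construction turn the Kan extension of Remark~\ref{R:kan} into the monad of free topological groups.
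\end{corollary}

\begin{theorem}
\label{T:metric}
Every metrizable space $X$ that is not locally compact fulfils $\lambda(X) \geq \omega_1$.
For $\sigma$-compact metrizable spaces we have
\[
\lambda(X) =
\begin{cases}
0 & \text{if $X$ is locally compact,} \\
\omega_1 & \text{otherwise.}
\end{cases}
\]
In particular, $\lambda(\QQ) = \omega_1$.
\end{theorem}

\begin{proof}
By Theorems~\ref{T:komega} and~\ref{T:upper} (with $\theta = \aleph_0$) only the first statement needs a proof.
We apply Proposition~\ref{P:lower} to the cofinite filter on $D = \Nat$.
Fix a metric $\rho$ and a point $x_0$ having no compact neighbourhood.
\begin{enumerate}
\item We choose radii $r_d > 0$ with $r_{d+1} < r_d/2$ such that each annulus
\[
Y_d = \{ x \mid r_{d+1} < \rho(x,x_0) < r_d \}
\]
contains a countably infinite set $E_d$ without accumulation points in $X$.
Put $r_0 = 1$.
Given $r_d$, the closed ball of radius $r_d/2$ around $x_0$ is not compact.
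So it contains such a set $E_d$, and we can assume $x_0 \notin E_d$.
Choose $r_{d+1}$ smaller than the distance from $x_0$ to $E_d$.

\item Index $E_d$ bijectively as $x_{i,d}$, where $i$ ranges over the finite subsets of $\Nat$ containing $d$.
Choose pairwise disjoint open balls in $Y_d$ centred at these points, with radii converging to $0$.
For a fixed $d$ these balls form a locally finite collection in $X$.
Let $f_{i,d} : X \to [0,1]$ be a continuous function with $f_{i,d}(x_{i,d}) = 1$ that vanishes outside the ball of $x_{i,d}$.
Put
\[
\varphi(x) = \sum_{(i,d) \in L} f_{i,d}(x) \, b_{i,d}.
\]
At most one summand is nonzero.

\item The components of $\varphi$ are continuous.
Every point $x \neq x_0$ has a neighbourhood meeting only finitely many annuli, and thus one meeting only finitely many balls.
The open ball of radius $r_n$ around $x_0$ contains $Y_d$ for $d \geq n$ and misses $Y_d$ for $d < n$.
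So $\varphi$ is tame, and (a) and (b) of Proposition~\ref{P:lower} hold.
By Example~\ref{E:filters}~(2) we get $\lambda(X) > \alpha$ for all $\alpha < \omega_1$. \qedhere
\end{enumerate}
\end{proof}

Without metrizability, a length strictly between $0$ and $\omega_1$ is possible.
That the length in the next theorem is nonzero also follows from~\cite{tkachenko}.

\begin{theorem}
\label{T:one}
The coproduct $X$ of the ordinal spaces $\omega_1$ and $\omega_1 + 1$ fulfils $\lambda(X) = 1$.
\end{theorem}

\begin{proof}
We write $t$ for the points of the first summand, $t'$ for their copies in the second one, and $a$ for the top of the second one.
For $\gamma < \omega_1$ let $X_\gamma$ be the compact subspace formed by $[0,\gamma]$ and the second summand.
Let $p_\gamma : X \to X_\gamma$ be the retraction with $t \mapsto \min(t,\gamma)$, and let $N_\gamma$ be the kernel of $Fp_\gamma$.
\begin{enumerate}
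\item Let $C \subseteq X^k$ be closed, and let $\eps_1,\dots,\eps_k$ be signs such that $c_1^{\eps_1} \cdots c_k^{\eps_k}$ is a reduced word for every $c \in C$.
Then these elements form a $\tau_0$-closed set.
Indeed, a product $x_1^{\eta_1} \cdots x_n^{\eta_n}$ with given signs lies in that set iff, for one of finitely many patterns of cancellation, the entries paired by the pattern are equal and the remaining ones form a tuple in $C$.
This is a closed condition on $(x_1,\dots,x_n)$.
In particular, $\{ e \}$ is $\tau_0$-closed.

\item Every $V \in \tau_0$ containing $e$ contains some $N_\gamma$.
Otherwise there are a word $w$ and, for uncountably many $\gamma$, tuples $x^\gamma$ with $w(x^\gamma) \in N_\gamma \setminus V$.
Choose such ordinals $\gamma_0 < \gamma_1 < \cdots$ so that all entries of $x^{\gamma_k}$ from the first summand lie below $\gamma_{k+1}$.
As $X$ is sequentially compact, we can assume that $x^{\gamma_k}$ converges to a tuple $x$.
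The tuples $p_{\gamma_k}(x^{\gamma_k})$ also converge to $x$: in a coordinate that is changed infinitely often, the limit is $\sup_k \gamma_k$ and the changed entries are $\gamma_k$.
Since $w$ takes these tuples to $e$, we get $w(x) = e$ by (1).
Hence $w(x^{\gamma_k}) \in V$ for large $k$, a contradiction.

\item Let $e \in U \in \tau_1$.
Choose $V \in \tau_0$ containing $e$ with $VV \subseteq U$, and $\gamma$ with $N_\gamma \subseteq V$.
The set $V' = V \cap FX_\gamma$ is $\tau_0$-open in $FX_\gamma$, so it is open in the free topology by Theorem~\ref{T:komega}.
Thus $(Fp_\gamma)^{-1}[V'] = V'N_\gamma \subseteq U$ is a neighbourhood of $e$ in the free topology of $FX$.
This proves $\lambda(X) \leq 1$.

\item The set $Z = \{ t t' a^{-1} t^{-1} \mid t < \omega_1 \}$ does not contain $e$, and it is $\tau_0$-closed by (1).
Let $e \in V \in \tau_0$ and $N_\gamma \subseteq V$.
For all sufficiently large $t$, each of the three factors in
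\[
t t' a^{-1} t^{-1} = (t\gamma^{-1}) (\gamma t' a^{-1} \gamma^{-1}) (\gamma t^{-1})
\]
lies in $V$.
So $VVV$ always meets $Z$, and $\tau_0$ is not a group topology. \qedhere
\end{enumerate}
\end{proof}

\section{Conclusion and Open Problems}

For groups given by a generating space and relations, every ordinal is a length of Mal'cev's construction.
This remains true when the group is required to be abelian and Hausdorff, and to contain the generating space as a subspace.
For free groups we have shown that no bound exists, computed a proper class of values, and settled the case of $\sigma$-compact metrizable spaces.
The relations of Construction~\ref{C:P} are essential to our proof of Theorem~\ref{T:main}, so the following part of Mal'cev's question remains.

\begin{openproblem}
Is every ordinal of the form $\lambda(X)$ for a Tychonoff space $X$?
In particular, which countable ordinals are?
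\end{openproblem}

Theorem~\ref{T:upper} with $\theta = \aleph_0$ needs $\sigma$-compactness.
For the space of irrationals, Theorem~\ref{T:metric} gives only the lower estimate $\omega_1$.

\begin{openproblem}
Does $\lambda(X) \leq \omega_1$ hold for all separable metrizable spaces?
\end{openproblem}

\end{document}
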